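# A single-iteration proof of the KAM theorem for quasi-linear and fully nonlinear forced KdV

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldi, Berti and Montalto proved existence, reducibility and linear stability of quasi-periodic solutions for quasi-linear and fully nonlinear forced perturbations of the Airy equation. Their proof runs an infinite KAM scheme inside every step of a Nash–Moser scheme. We give a short, self-contained proof of all five of their main theorems with a single iteration. It uses no pseudo-differential conjugation, no symplectic transformations and no exact inverse of the linearized operator.

## 1. Introduction

### 1.1 The theorems

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, $d=\nu+1$ and $\Lambda=[\frac12,\frac32]$. Fix $\bar\omega\in\mathbb R^\nu$ with $|\bar\omega\cdot l|\ge\gamma_0|l|^{-\nu}$ for all $l\in\mathbb Z^\nu\setminus\{0\}$, where $\gamma_0>0$. For $\lambda\in\Lambda$ put $\omega=\lambda\bar\omega$ and $\partial_\omega=\omega\cdot\partial_\varphi$. Given a real function $f(\varphi,x,z_0,\dots,z_3)$ in $C^q(\mathbb T^d\times\mathbb R^4)$, we seek a real function $u(\varphi,x)$ on $\mathbb T^d$ with
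$$F(u):=\partial_\omega u+u_{xxx}+\varepsilon f(\varphi,x,u,u_x,u_{xx},u_{xxx})=0. \tag{1}$$

Let $D_x=\partial_x+z_1\partial_{z_0}+z_2\partial_{z_1}+z_3\partial_{z_2}$. The hypotheses of [1] are the following.

- **(F)** $f_{z_2}=0$.
- **(Q)** $f_{z_3z_3}=0$ and $f_{z_2}=\zeta(\varphi)D_xf_{z_3}$ for some function $\zeta$.
- **(D)** $f=D_xg$ for some $g(\varphi,x,z_0,z_1,z_2)$.
- **(H)** $f=D_x(D_xH_{z_1}-H_{z_0})$ for some $H(\varphi,x,z_0,z_1)$.
- **(R)** $f(-\varphi,-x,z_0,-z_1,z_2,-z_3)=-f(\varphi,x,z_0,z_1,z_2,z_3)$.

The Hamiltonian condition (H) implies (D). It also implies (Q), since it gives $f_{z_3}=H_{z_1z_1}$ and $f_{z_2}=2D_xH_{z_1z_1}$.

The linearized operator is $\mathcal L=F'(u)=\partial_\omega+\mathcal A(\varphi)$, where
$$\mathcal A=(1+a_3)\partial_x^3+a_2\partial_x^2+a_1\partial_x+a_0,\qquad a_i=\varepsilon f_{z_i}(\varphi,x,u,u_x,u_{xx},u_{xxx}).$$

**Definition.** $\mathcal L$ is *reducible in $H^s$* if there are a real function $\alpha(\varphi)$ with $\rho:=1+\partial_\omega\alpha\in[\frac12,\frac32]$, automorphisms $W(\varphi)$ of $H^s(\mathbb T)$, and numbers
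$$\mu_j=i(-m_3j^3+m_1j)+r_j,\qquad m_3,m_1\in\mathbb R,\qquad |m_3-1|+|m_1|+\sup_j|r_j|\le C\varepsilon,$$
with two properties.

1. The operators $(Wh)(\varphi)=W(\varphi)h(\varphi+\omega\alpha(\varphi))$ and $\rho W$ are automorphisms of $H^s(\mathbb T^d)$, and $\mathcal L=\rho W(\partial_\omega+\operatorname{diag}\mu_j)W^{-1}$.
2. A curve $h\in C(\mathbb R,H^s(\mathbb T))$ solves $h_t+\mathcal A(\omega t)h=0$ if and only if $h(t)=W(\omega t)\,y(t+\alpha(\omega t))$, where the Fourier coefficients of $y$ satisfy $\dot y_j=-\mu_jy_j$.

It is *stable in $H^s$* if, in addition, all $\mu_j$ are purely imaginary and all these solutions satisfy
$$\|h(t)\|_{H^s}\le K\|h(0)\|_{H^s},\qquad \big|\|h(t)\|_{H^s}-\|h(0)\|_{H^s}\big|\le K\varepsilon^{1/2}\|h(0)\|_{H^{s+1}}. \tag{2}$$

**Theorem A.** *For every $s_*\ge0$ there is $q=q(\nu,s_*)$ with the following property. Let $f\in C^q$ satisfy (F) or (Q), and also (D) or (R). For small $\varepsilon>0$ there is a closed set $\mathcal C_\varepsilon\subset\Lambda$, with $|\mathcal C_\varepsilon|\to1$ as $\varepsilon\to0$, such that for each $\lambda\in\mathcal C_\varepsilon$:*

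- *equation (1) has a solution with $\|u\|_{H^{s_*}}\le C\varepsilon^{1/2}$, which is even in $(\varphi,x)$ in case (R);*
- *$\mathcal L(u)$ is reducible in $H^s$ for $0\le s\le s_*$;*
- *under (H) or (R) it is stable in these spaces, with $K$ independent of $\varepsilon$ and $\lambda$.*

**Theorem B.** *There is $\bar\sigma=\bar\sigma(\nu)$ with the following property. Let $f\in C^q$, $q\ge\bar\sigma$, satisfy (F) or (Q), and let $\varepsilon$ be small. Let $u$ be any real function with $\|u\|_{H^{\bar\sigma}}\le1$, and put $O=\Lambda$. More generally, $u$ may depend on $\lambda$ in a closed set $O\subset\Lambda$, with Lipschitz norm at most $1$ in $H^{\bar\sigma}$.*

*Then there is a closed set $\mathcal C(u)\subset O$, with $|O\setminus\mathcal C(u)|\to0$ uniformly in $u$ as $\varepsilon\to0$, such that for each $\lambda\in\mathcal C(u)$:*

- *$\mathcal L(u)$ is reducible in $H^s$ whenever $0\le s\le q-\bar\sigma$ and $u\in H^{s+\bar\sigma}$;*
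- *it is stable in these spaces under (H), and under (R) if $u$ is even. The constant $K$ depends only on $f,\bar\omega,s$ and $\|u\|_{H^{s+\bar\sigma}}$.*

Theorem A contains Theorems 1.1–1.3 of [1], and Theorem B contains Theorems 1.4–1.5. We use the arXiv numbering. The change of time in property 2 is implicit in the statement of [1, Theorem 1.4] and explicit in its proof.

### 1.2 Previous proofs

The proof in [1] is the simplest complete one that I know. At each Nash–Moser step it regularizes $\mathcal L$ by five conjugations, diagonalizes it by an infinite KAM scheme, and inverts it with tame estimates. It then compares the diagonalizations at successive approximate solutions, in order to control the excluded parameters.

Later papers keep this nested structure. Examples are Feola–Procesi [6] for Schrödinger equations, Sun–Yuan [12] for fifth-order KdV, and Corsi–Montalto–Procesi [5] for the analytic Hamiltonian Airy equation with almost-periodic forcing. The abstract scheme of Corsi–Feola–Procesi [4] leaves the linear problem and the measure estimate to each application. Alazard–Shao [2] avoid the nesting by paradifferential calculus, but for first-order hyperbolic systems.

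### 1.3 What is new

The results are those of [1]. The contribution is the proof, which is simpler in three ways.

1. **There is one iteration.** Each step corrects the solution once and the diagonalizing operator once. It removes parameters of measure $O(1/N)$, and these measures are simply added. We need no Lipschitz extensions, comparison of reductions, exact inverse or inclusion of resonant sets. In [1] these are Theorem 4.2 (S2)–(S4), Theorem 4.3 and Lemma 5.2.
2. **There is one substitution.** We measure conjugations with the weight $w_{jk}=(1+|j^3-k^3|)^{1/2}$, and errors with $w_{jk}^{-1}$. A first-order remainder is then an admissible error, so the pseudo-differential step disappears. The error caused by a small change of the third-order coefficient is also admissible. This lets us reuse the previous conjugation when $u$ changes.
3. **The conjugations need only be real.** No symplectic or reversible structure is carried through them. The exponents are shown to be purely imaginary at the end, by a symmetry argument.

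Several ingredients are known. The substitution combines Steps 1–4 of [1], as in [5]. The norms are weighted variants of those of Berti–Bolle [3]. The gain from $j^3-k^3$ goes back to Kuksin [10] (see also [9]), and unbounded remainders are kept after regularization in [6, 12]. Correcting a torus together with its Floquet transformation is classical in finite dimensions; see for example [8]. We also use the ideas of approximate inverses (Zehnder [13]), counterterms (Moser [11]) and tame maps (Hamilton [7]). Everything needed is proved below from textbook analysis.

Exponents are not optimized. Our excluded set has measure at most a small power of $\varepsilon$. The proof in [1] gives a better power, although its theorems state no rate.

**Conventions.** Constants in $\lesssim$ may depend on $f,\bar\omega$ and the regularity indices. They never depend on $\varepsilon$, the truncation $N$ or the parameter set. We write $M_x$ and $M$ for the averages in $x$ and in $(\varphi,x)$. The multipliers $\partial_x^{-1}$ and $\partial_\omega^{-1}$ vanish on the modes with $j=0$ and $l=0$ respectively.

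## 2. Norms

All objects depend on $\lambda$ in a closed set $O\subset\Lambda$. For scalars put $|a|_O=\sup_O|a|+\operatorname{Lip}_Oa$. This norm is submultiplicative. For functions and integers $s\ge0$ put
$$\|g\|_s=\sum_{k\in\mathbb Z^d}\langle k\rangle^s|\hat g_k|_O,\qquad\langle k\rangle=1+|k|.$$
Up to constants, $\|g\|_s$ lies between the Lipschitz norms of $\lambda\mapsto g$ in $C^s$ and in $C^{s+d+1}$. The same holds with Sobolev spaces.

An array $A=(A_{jk}(l))$, with $j,k\in\mathbb Z$ and $l\in\mathbb Z^\nu$, defines operators
$$A(\varphi)e^{ikx}=\sum_{l,j}A_{jk}(l)e^{i(l\cdot\varphi+jx)},\qquad (Ah)(\varphi)=A(\varphi)h(\varphi).$$
We call $A$ *real* if it preserves real functions, that is, if $\overline{A_{jk}(l)}=A_{-j,-k}(-l)$. Define
$$w_{jk}=(1+|j^3-k^3|)^{1/2},\qquad |A|_s^\pm=\sum_{l,n}\langle(l,n)\rangle^s\sup_{j-k=n}w_{jk}^{\pm1}|A_{jk}(l)|_O .$$
For $r=\operatorname{diag}(r_j)$ independent of $\varphi$, all these norms equal $|r|:=\sup_j|r_j|_O$.

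Let $\Pi$ keep the modes with $\langle k\rangle\le N$ of a function, or the entries with $\langle(l,j-k)\rangle\le N$ of an operator. Put $\Pi^\perp=I-\Pi$. For functions, and likewise for both operator norms,
$$\|\Pi g\|_{s+t}\le N^t\|g\|_s,\qquad\|\Pi^\perp g\|_s\le N^{-t}\|g\|_{s+t}\qquad(t\ge0). \tag{3}$$
We also use
$$|j^3-k^3|\ge j^2+jk+k^2\ge\tfrac34\max(j^2,k^2)\qquad(j\ne k). \tag{4}$$

**Lemma 1.**

(a) *Both $|AA'|_s^\pm$ and $|A'A|_s^\pm$ are $\lesssim|A|_s^+|A'|_0^\pm+|A|_0^+|A'|_s^\pm$. If $|U-I|_0^+\le\frac12$, then $|U^{-1}-I|_s^+\lesssim|U-I|_s^+$.*

(b) *$\|Ah\|_s\lesssim|A|_s^+\|h\|_0+|A|_0^+\|h\|_s$, and $\|Ah\|_s\lesssim|A|_{s+2}^-\|h\|_{s+2}$.*

(c) *$|[\partial_x^3,A]|_s^-$ and $|[\partial_x,A]|_s^-$ are at most $|A|_s^+$, and $|[\partial_\omega,A]|_s^-\lesssim|A|_{s+1}^+$.*

(d) *If $M_xb_1=0$, then $|b_1\partial_x+b_0|_s^-\le2\|b_1\|_s+\|b_0\|_s$.*

*Proof.* The weight is symmetric and satisfies $w_{jk}\le w_{jm}w_{mk}$. Hence also $w_{jk}^{-1}\le w_{jm}w_{mk}^{-1}$ and $w_{jk}^{-1}\le w_{jm}^{-1}w_{mk}$. So the sequence of suprema in the norm of a product is bounded by the convolution of the sequences of its factors. Now use
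$$\langle k_1+\dots+k_n\rangle^s\le n^s\sum_i\langle k_i\rangle^s.$$
This gives the product bound. It also gives $|A^n|_s^+\le n^{s+1}(|A|_0^+)^{n-1}|A|_s^+$, and the Neumann series completes (a).

The same convolution argument gives (b), since $1\le w_{jk}\lesssim\langle j-k\rangle^2\langle k\rangle^2$. The commutators in (c) multiply entries by $-i(j^3-k^3)$, $i(j-k)$ and $i\omega\cdot l$. In (d), the entries $ik\,\hat b_1(l,j-k)$ vanish for $j=k$, and (4) gives $|k|\le2w_{jk}$ for $j\ne k$. ∎

## 3. One substitution

Put $a=1+a_3$. Under (F) we have $a_2=0$, and under (Q) we have $a_2=\zeta(\varphi)a_x$. In both cases $M_x(a_2/a)=0$. Define, in this order,
$$\begin{aligned}
&J=\frac{a^{-1/3}}{M_x(a^{-1/3})},\qquad m_3=M(aJ^3),\qquad\rho=\frac{aJ^3}{m_3},\qquad\alpha=\partial_\omega^{-1}(\rho-1),\\
&\beta_0=\partial_x^{-1}(J-1),\qquad v=J^{-1}\exp\big(-\tfrac13\partial_x^{-1}(a_2/a)\big),\\
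&\Gamma=\partial_\omega\beta_0+a_1J+a_2\Big(J_x+\frac{2Jv_x}v\Big)+a\Big(J_{xx}+\frac{3J_xv_x+3Jv_{xx}}v\Big),\\
&m_1=M(\Gamma J),\qquad\beta_1=\partial_\omega^{-1}\big(m_1\rho-M_x(\Gamma J)\big),\qquad\beta=\beta_0+\beta_1,\\
&\kappa(\varphi,x)=(\varphi+\omega\alpha,\ x+\beta),\qquad Th=v\cdot(h\circ\kappa),\\
&b_1=\Big(\frac{\Gamma+\partial_\omega\beta_1}\rho\Big)\circ\kappa^{-1}-m_1,\qquad b_0=\Big(\frac{\mathcal Lv}{\rho v}\Big)\circ\kappa^{-1}.
\end{aligned} \tag{5}$$
The functions $\rho,\alpha,\beta_1$ depend only on $\varphi$, and $\rho=1+\partial_\omega\alpha$, $J=1+\beta_x$. Lemma 4 below shows that (5) makes sense for small $\varepsilon$.

**Lemma 2.** *We have $M_xb_1=0$ and*
$$\mathcal LT=\rho T(L_0+R),\qquad L_0=\partial_\omega+m_3\partial_x^3+m_1\partial_x,\quad R=b_1\partial_x+b_0. \tag{6}$$

*Proof.* By the chain rule, with $h$ and its derivatives evaluated at $\kappa$,
$$\mathcal LTh=v\rho\,\partial_\omega h+vaJ^3h_{xxx}+J\big(3a(vJ)_x+a_2vJ\big)h_{xx}+v(\Gamma+\partial_\omega\beta_1)h_x+(\mathcal Lv)h.$$
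Here $aJ^3=m_3\rho$. The coefficient of $h_{xx}$ vanishes by the choice of $v$, because $M_x(a_2/a)=0$. This proves (6).

The function $m_1\rho-M_x(\Gamma J)$ has mean zero, so it equals $\partial_\omega\beta_1$. Changing variables by $x\mapsto x+\beta$ gives
$$(M_xb_1)(\varphi+\omega\alpha)=\rho^{-1}\big(M_x(\Gamma J)+\partial_\omega\beta_1\big)-m_1=0.\qquad∎$$

All estimates for (5) follow from one observation. Call a *formula* any finite composition of the following operations on real, possibly vector-valued, functions. The numbers $\lambda$ and $\varepsilon$ count as constant functions.

- (i) The multipliers $\partial_{\varphi_i}$, $\partial_x$, $\partial_x^{-1}$, $(\bar\omega\cdot\partial_\varphi)^{-1}$, $M_x$ and $M$.
- (ii) Pointwise maps $g\mapsto\phi(\cdot,g)$. Here $\phi$ is $f$ or one of its derivatives, a polynomial, the exponential, a power of a quantity in $[\frac12,\frac32]$, or the inverse of a matrix within $\frac12$ of $I$.
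- (iii) The maps $(g,\kappa-\mathrm{id})\mapsto g\circ\kappa^{\pm1}$, where $|D\kappa-I|\le\frac12$.

**Lemma 3.** *Let $P$ be a formula, on a convex set of inputs $\xi$ where the restrictions in (ii) and (iii) hold. Then its derivative $P'(\xi)\eta$ is a formula in $(\xi,\eta)$, with $\eta$ unrestricted.*

*There is $\sigma$, depending only on $\nu$ and the list of operations, such that for bounded $\|\xi\|_\sigma$ and $0\le s\le q-\sigma$,*
$$\|P(\xi)\|_s\lesssim1+\|\xi\|_{s+\sigma}.$$
*A formula $P(\xi,h)$ that is linear in an unrestricted input $h$ satisfies*
$$\|P(\xi,h)\|_s\lesssim\|h\|_{s+\sigma}+\|\xi\|_{s+\sigma}\|h\|_\sigma.$$

*Proof.* The derivatives of (i) and (ii) are formulas. Those of (iii) are
$$\dot g\circ\kappa+(Dg\circ\kappa)\dot\kappa\qquad\text{and}\qquad\big(\dot g-Dg\,(D\kappa)^{-1}\dot\kappa\big)\circ\kappa^{-1}.$$
The chain rule gives the first assertion.

We next prove the first estimate in $C^s$ norms, for fixed $\lambda$. Estimates of this form survive composition, and the losses $\sigma$ add. So it suffices to treat one operation. The multipliers (i) lose at most $\nu+d+1$ derivatives.

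For (ii) and (iii), let the inputs be bounded in $C^1$, and let $Z$ be $1$ plus their $C^s$ norm. The cases $s\le1$ are clear. For $s\ge2$, induction shows that a derivative of order $s$ of the output is a sum of terms of the following kind: a bounded factor, times derivatives of the inputs of orders $i_1,i_2,\ldots\ge1$ with $\sum_n(i_n-1)\le s-1$. By the Landau–Kolmogorov interpolation inequality, a derivative of order $i$ is $\lesssim Z^{(i-1)/(s-1)}$. So each term is $\lesssim Z$.

The linear estimate follows by applying the first one to $h/|h|_{C^\sigma}$.

Finally, apply the linear estimate to $P'$ on the segment from $\xi(\lambda_1)$ to $\xi(\lambda_2)$. This bounds the Lipschitz constant of $\lambda\mapsto P(\xi(\lambda))$ in $C^s$. Passing to $\|\cdot\|_s$ costs $d+1$ more derivatives. The linear estimate in these norms follows by scaling again. ∎

Collect the small quantities in the list
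$$\mathbf n(u)=\big(a_0,\dots,a_3,\ m_3-1,\ m_1,\ b_1,\ b_0,\ v-1,\ \rho-1,\ \kappa-\mathrm{id},\ (\rho T)^{-1}1-1\big).$$

**Lemma 4.** *There is an integer $\sigma=\sigma(\nu)\ge2\nu+5$ with the following property. Let $q\ge2\sigma$, let $\varepsilon$ be small, and let $u,u'$ be real with $\|u\|_{2\sigma},\|u'\|_{2\sigma}\le1$. Then (5) is well defined, and for $0\le s\le q-\sigma$,*
$$\|\mathbf n(u)\|_s\lesssim\varepsilon(1+\|u\|_{s+\sigma}),\qquad\|\mathbf n(u')-\mathbf n(u)\|_0\lesssim\|u'-u\|_\sigma, \tag{7}$$
$$\|Gh\|_s\lesssim\|h\|_{s+\sigma}+\|u\|_{s+\sigma}\|h\|_\sigma\qquad\text{for }G=\mathcal L,\ T,\ (\rho T)^{\pm1}, \tag{8}$$
$$\|F(u)\|_s\lesssim1+\|u\|_{s+\sigma},\qquad\|F(u')-F(u)-\mathcal L(u)(u'-u)\|_\sigma\lesssim\|u'-u\|_{2\sigma}^2. \tag{9}$$

*Proof.* At $\varepsilon=0$ we have $a=J=m_3=\rho=v=1$, $\kappa=\mathrm{id}$ and $\mathbf n=0$. Go through (5) in order. Each quantity is a formula in $(\lambda,\varepsilon,u)$. By Lemma 3, applied to its $\varepsilon$-derivative, it differs from its value at $\varepsilon=0$ by $O(\varepsilon)$ in $C^1$. So for small $\varepsilon$ the restrictions needed to define the next quantity hold.

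Thus $\mathbf n$, $Gh$ and $F$ are formulas. Apply Lemma 3 to $\partial_\varepsilon\mathbf n$, $\partial_u\mathbf n$, $Gh$, $F$ and $F''$, and use Taylor's formula with integral remainder. ∎

## 4. The iteration

Fix an integer $s_1\ge10\sigma$ and set
$$S=9s_1,\qquad\tau=\nu+2,\qquad N_0=\varepsilon^{-1/(5s_1)}.$$
Assume $q\ge S$ and $N\ge N_0$. Note that $\sigma\ge2\tau+1$, and that $N$ is large when $\varepsilon$ is small.

A *state* is a triple $(u,U,r)$ consisting of a real function, a real operator and a real operator $r=\operatorname{diag}(r_j)$, with
$$\|u\|_{s_1}\le1,\qquad|U-I|_{s_1}^++|r|\le2\varepsilon^{1/2}.$$
With $L_0$ and $R$ computed at $u$, define
$$\Delta=L_0+r=\partial_\omega+\operatorname{diag}\mu_j,\qquad E=(L_0+R)U-U\Delta=[L_0,U]+RU-Ur.$$
Put $W=TU$ and $V=\rho W$. Then (6) becomes
$$\mathcal LW=V\Delta+\rho TE. \tag{10}$$

Our aim is $F(u)=0$ and $E=0$. We track only two numbers, the error and a high norm:
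$$e=\|F(u)\|_\sigma+|E|_0^-,\qquad B=1+\|u\|_S+|U|_S^+.$$
By Lemmas 1, 2 and 4, every state satisfies
$$e\lesssim1,\qquad\|F(u)\|_{S-\sigma}+|E|_{S-\sigma}^-\lesssim B. \tag{11}$$

### 4.1 Small divisors

Let $\delta_{ljk}=i\omega\cdot l+\mu_j-\mu_k$.

**Lemma 5.** *Given a state on $O$, there is a closed set $O'\subset O$ with $|O\setminus O'|\lesssim1/N$ on which*
$$|\operatorname{Im}\delta_{ljk}|\ge N^{-\tau}w_{jk}^2\qquad\text{for }|l|\le N,\ (l,j-k)\ne0. \tag{12}$$
*For these indices, $|1/\delta_{ljk}|_{O'}\lesssim N^\sigma w_{jk}^{-2}$. Also $|1/(i\omega\cdot l+\mu_j)|_{O'}\lesssim N^\sigma$ for $|l|\le N$, $(l,j)\ne0$.*

*Proof.* For $j=k$, (12) follows from the Diophantine condition. For $j\ne k$ put $n=j^3-k^3$ and $\theta=\bar\omega\cdot l/n$. Then
$$n^{-1}\operatorname{Im}\delta_{ljk}=\lambda\theta-1+\psi(\lambda),\qquad|\psi|_O\le|m_3-1|_O+|m_1|_O+2|r|\le\tfrac18.$$
If (12) fails at some $\lambda$, then $|\lambda\theta-1+\psi|<2N^{-\tau}\le\frac18$ there. This forces $\theta\ge\frac12$, which has two consequences.

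First, $\lambda\theta-1+\psi$ increases at rate at least $\frac38$. So the parameters where (12) fails for this triple have measure $\lesssim N^{-\tau}$.

Second, $|n|\lesssim N$, so $j^2,k^2\lesssim N$ by (4). Hence only $O(N^{\nu+1})$ triples $(l,j,k)$ contribute, and the total measure is $\lesssim1/N$.

Since $r$ is a real operator, $\mu_0=r_0$ is a real number. Therefore $\operatorname{Im}(i\omega\cdot l+\mu_j)=\operatorname{Im}\delta_{lj0}$. The Lipschitz constants of $\delta_{ljk}$ and $i\omega\cdot l+\mu_j$ are $\lesssim Nw_{jk}^2$ and $\lesssim Nw_{j0}^2$. The remaining bounds follow from $\operatorname{Lip}(1/\delta)\le\operatorname{Lip}(\delta)/\inf|\delta|^2$. ∎

In the next two lemmas, the new objects are defined on $O'$.

### 4.2 Correcting the conjugation

**Lemma 6.** *Let $(u,U,r)$ be a state and $\eta=|E|_0^-$. There are real $U_+,r_+$ such that*
$$|r_+-r|\lesssim\eta,\qquad|U_+-U|_{s_1}^+\lesssim N^{s_1+\sigma}\eta,\qquad|U_+|_S^+\lesssim N^{2\sigma}B,$$
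*and the error $E_+$ of $(u,U_+,r_+)$ satisfies*
$$|E_+|_0^-\lesssim N^\sigma(\eta^2+N^{-S}B).$$

*Proof.* Put $Q=U^{-1}E$. By Lemma 1(a) and (11), $|Q|_0^-\lesssim\eta\lesssim1$ and $|Q|_{S-\sigma}^-\lesssim B$. Define
$$\tilde r=\operatorname{diag}Q_{jj}(0),\qquad\Psi_{jk}(l)=-\frac{(\Pi Q)_{jk}(l)}{\delta_{ljk}}\ \text{ if }(l,j-k)\ne0,\qquad\Psi_{jj}(0)=0.$$
These operators are real, because $\overline{\delta_{ljk}}=\delta_{-l,-j,-k}$. They solve $[\Delta,\Psi]+\Pi Q=\tilde r$.

Lemma 5 gains the factor $w_{jk}^{-2}$, so $|\Psi|_s^+\lesssim N^\sigma|\Pi Q|_s^-$. By (3),
$$|\tilde r|\lesssim\eta,\qquad|\Psi|_s^+\lesssim N^{s+\sigma}\eta,\qquad|\Psi|_S^+\lesssim N^{2\sigma}B.$$
Set $U_+=U(I+\Psi)$ and $r_+=r+\tilde r$. Since $(L_0+R)U=U(\Delta+Q)$,
$$E_+=U\big((\Delta+Q)(I+\Psi)-(I+\Psi)(\Delta+\tilde r)\big)=U\big(\Pi^\perp Q+Q\Psi-\Psi\tilde r\big).$$
All the bounds now follow from Lemma 1(a) and (3). ∎

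### 4.3 Correcting the solution

In case (R), let $P_X$ and $P_Y$ take the even and the odd part of a function of $(\varphi,x)$. Otherwise (D) holds, and we set $P_X=I$ and $P_Y=I-M$. These projections do not increase $\|\cdot\|_s$. If $P_Xu=u$, then
$$P_YF(u)=F(u),\qquad\mathcal LP_X=P_Y\mathcal L,\qquad P_Y1=0. \tag{13}$$
Indeed, (D) gives $MF(u)=0$ for all $u$. Condition (R) gives $F(\check u)=-F(u)^\vee$ for all $u$, where $\check u(\varphi,x)=u(-\varphi,-x)$. These identities and their derivatives in $u$ give (13).

**Lemma 7.** *Let $(u,U,r)$ be a state with $P_Xu=u$, $\|u\|_{s_1}\le\frac12$ and $e\le N^{-4s_1}$. There is a real $h=P_Xh$ such that $(u+h,U,r)$ is a state and*
$$\|h\|_s\lesssim N^{s+2\sigma}e\ \ (s\ge0),\qquad\|h\|_S\lesssim N^{4\sigma}B,\qquad\|F(u+h)\|_\sigma\lesssim N^{8\sigma}(e^2+N^{-S}B).$$

*Proof.* Write $F=F(u)$. By (8) and Lemma 1, each $G\in\{\mathcal L,\rho T,W,V,V^{-1}\}$ satisfies
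$$\|Gg\|_s\lesssim\|g\|_{s+\sigma}\ \ (s\le\sigma),\qquad\|Gg\|_s\lesssim\|g\|_{s+\sigma}+B\|g\|_\sigma\ \ (s\le S-\sigma). \tag{14}$$
Also $\|V^{-1}1-1\|_0\lesssim\varepsilon^{1/2}$, by (7) and Lemma 1. So we may define
$$c=\frac{M(V^{-1}F)}{M(V^{-1}1)},\qquad g=V^{-1}(c-F),\qquad y=\Delta^{-1}\Pi g,\qquad h=P_X\Pi Wy.$$
The constant $c$ satisfies $|c|_O\lesssim e$ and makes $Mg=0$. Thus Lemma 5 defines $y$, with $My=0$. All these quantities are real.

From (3), (11), (14) and Lemma 5 we obtain, row by row,
$$\begin{aligned}
\|g\|_0&\lesssim e,&\|g\|_{S-2\sigma}&\lesssim B,\\
\|y\|_s&\lesssim N^{s+\sigma}e,&\|y\|_S&\lesssim N^{3\sigma}B,\\
\|Wy\|_0&\lesssim N^{2\sigma}e,\qquad&\|Wy\|_{S-\sigma}&\lesssim N^{3\sigma}B.
\end{aligned}$$
The bounds on $h$ follow by (3). In particular $\|u+h\|_{s_1}\le1$.

By (10), $\mathcal LWy=c-F-V\Pi^\perp g+\rho TEy$. The projection $P_Y$ removes $c$, so (13) gives
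$$F+\mathcal Lh=P_Y\big(\rho TEy-V\Pi^\perp g-\mathcal L\Pi^\perp Wy\big).$$
We estimate the three terms, splitting $E=\Pi E+\Pi^\perp E$ in the first:
$$\begin{aligned}
\|\rho TEy\|_\sigma&\lesssim|E|_{3\sigma}^-\|y\|_{3\sigma}\lesssim(N^{3\sigma}e+N^{4\sigma-S}B)N^{4\sigma}e,\\
\|V\Pi^\perp g\|_\sigma&\lesssim\|\Pi^\perp g\|_{2\sigma}\lesssim N^{4\sigma-S}B,\\
\|\mathcal L\Pi^\perp Wy\|_\sigma&\lesssim\|\Pi^\perp Wy\|_{2\sigma}\lesssim N^{6\sigma-S}B.
\end{aligned}$$
Finally, (9) gives $\|F(u+h)-F-\mathcal Lh\|_\sigma\lesssim\|h\|_{2\sigma}^2\lesssim N^{8\sigma}e^2$. ∎

### 4.4 Convergence

Put $N_{n+1}=N_n^{3/2}$ and start from the state $(0,I,0)$ on $\Lambda$. We construct states on decreasing closed sets such that the $n$-th one satisfies
$$P_Xu=u,\qquad\|u\|_{s_1}\le2\varepsilon^{1/2},\qquad e\le N_n^{-4s_1},\qquad B\le N_n^{14\sigma}. \tag{15}$$
For $n=0$ this holds because $e\lesssim\varepsilon=N_0^{-5s_1}$ and $B=2$.

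Given the $n$-th state, take $N=N_n$. Apply Lemma 7, and then apply Lemma 6 to $(u+h,U,r)$.

Recall that $E=[L_0,U]+RU-Ur$. By Lemma 1 and (7), replacing $u$ by $u+h$ changes $E$ by $\lesssim\|h\|_\sigma$ in the norm $|\cdot|_0^-$. So the intermediate state has $\eta\lesssim N^{3\sigma}e$, and its high norm is $\lesssim N^{4\sigma}B$. The two lemmas give
$$\begin{aligned}
\|h\|_{s_1}+|U_+-U|_{s_1}^++|r_+-r|&\lesssim N^{s_1+4\sigma}e\le N^{4\sigma-3s_1},\\
B_+&\lesssim N^{6\sigma}B\le N^{20\sigma},\\
e_+&\lesssim N^{8\sigma}(e^2+N^{-S}B)\le N^{8\sigma-8s_1}+N^{22\sigma-9s_1}.
\end{aligned}$$
Since $s_1\ge10\sigma$, the left sides are at most $N^{-5s_1/2}$, $N^{21\sigma}$ and $N^{-6s_1}$ respectively. In each case a spare factor $N^{-\sigma}$ absorbs the constant. As $\sum_nN_n^{-5s_1/2}\le2\varepsilon^{1/2}$, the new triple is a state and satisfies (15) for $n+1$.

Let $\mathcal C_\varepsilon$ be the intersection of the parameter sets. Each step uses Lemma 5 twice, so
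$$|\Lambda\setminus\mathcal C_\varepsilon|\lesssim\sum_nN_n^{-1}\lesssim\varepsilon^{1/(5s_1)}.$$
On $\mathcal C_\varepsilon$ the states converge in the norms of index $s_1$. The limit is a state with
$$\|u\|_{s_1}\le2\varepsilon^{1/2},\qquad P_Xu=u,\qquad F(u)=0.$$
This proves existence. The limit also satisfies
$$E=0,\qquad|r|\lesssim\varepsilon,\qquad\operatorname{Im}\delta_{ljk}\ne0\ \text{ whenever }(l,j-k)\ne0. \tag{16}$$

The first assertion is clear. For the second, the increment of $r$ at step $0$ is $\lesssim|R|_0^-\lesssim\varepsilon$. At step $n\ge1$ it is $\lesssim N_n^{3\sigma-4s_1}\le N_n^{-10s_1/3}$, and $N_1^{-10s_1/3}=\varepsilon$.

For the third, fix $(l,j,k)$ and take $n$ large. The divisor used at step $n$ obeys (12). By (7), it differs from the limiting divisor by $O(w_{jk}^2N_n^{-5s_1/2})=o(N_n^{-\tau})$.

## 5. Reducibility and stability

**Lemma 8.** *Fix $\lambda$ and a real $s\ge0$, and put $p=\lceil s\rceil+5$. Suppose that a state satisfies (16) and*
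$$\|\mathbf n(u)\|_p+|U-I|_p^+\le K_1\varepsilon^{1/2}. \tag{17}$$
*Then $\mathcal L(u)$ is reducible in $H^s$. It is stable in $H^s$ under (H), and under (R) if $u$ is even. The constant $K$ depends only on $K_1,s,f,\bar\omega$.*

*Proof.* Constants in this proof may depend on $K_1$.

*Boundedness.* The operator $U$ is a sum over $(l,n)$ of weighted shifts in Fourier space. On $H^t$, each shift has norm $\lesssim\langle(l,n)\rangle^{|t|}\sup_{j-k=n}|U_{jk}(l)|$. With Lemma 1(a), this shows that $U^{\pm1}$ and $U(\varphi)^{\pm1}$ are $I+O(\varepsilon^{1/2})$ on $H^t$ for $|t|\le p$.

Multiplication by a $C^p$ function and composition with a $C^p$ diffeomorphism are bounded on $H^t$ for $|t|\le p-1$. This follows from the chain rule, interpolation and duality. Put
$$T(\varphi)g=v(\varphi,\cdot)\,g(\cdot+\beta(\varphi,\cdot)),\qquad W(\varphi)=T(\varphi)U(\varphi+\omega\alpha(\varphi)).$$
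Then $W=TU$ has the form required in the definition. The operators $W^{\pm1}$, $V^{\pm1}$ and $W(\varphi)^{\pm1}$ are uniformly bounded on $H^t$ for $|t|\le p-1$. Since $g(x+\beta)-g(x)=\beta\int_0^1g'(x+\theta\beta)\,d\theta$, we also have
$$\|W(\varphi)g-g\|_{H^s}\lesssim\varepsilon^{1/2}\|g\|_{H^{s+1}}. \tag{18}$$

*Conjugacy.* By (10), $\mathcal LW=\rho W\Delta$. This is property 1. Applied to functions of $x$ alone, it gives
$$\partial_\omega W(\varphi)+\mathcal A(\varphi)W(\varphi)=\rho(\varphi)W(\varphi)\mu,\qquad\mu=\operatorname{diag}\mu_j.$$
The map $\theta(t)=t+\alpha(\omega t)$ is a diffeomorphism of $\mathbb R$ with $\theta'=\rho(\omega t)$. So for $h(t)=W(\omega t)y(\theta(t))$,
$$h_t+\mathcal A(\omega t)h=\rho(\omega t)W(\omega t)(\dot y+\mu y)(\theta(t)).$$
This holds in $H^{s-3}$ for curves in $C(\mathbb R,H^s)\cap C^1(\mathbb R,H^{s-3})$. That class contains all continuous $H^s$ solutions of either equation. It is preserved by $W(\omega t)^{\pm1}$, whose time derivatives lose one space derivative. This proves property 2.

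*The exponents are imaginary.* Fix $j$. It suffices to find a nonzero $\psi\in H^3(\mathbb T^d)$ with
$$\mathcal L\psi=-\bar\mu_j\rho\psi. \tag{19}$$
Indeed, $W^{-1}\psi$ is then an eigenfunction of $\Delta$, so $-\bar\mu_j=i\omega\cdot l+\mu_k$ for some $l,k$. Taking imaginary parts gives $\operatorname{Im}\delta_{lkj}=0$. By (16), $l=0$ and $k=j$. Hence $\mu_j=-\bar\mu_j$.

Under (R) with $u$ even, $a$ is even, and so $\rho$ is even. Moreover $\mathcal L$ is real and anticommutes with $h\mapsto\check h$. The function $\phi=We^{ijx}$ satisfies $\mathcal L\phi=\mu_j\rho\phi$. Therefore $\psi=\overline{\check\phi}$ satisfies (19).

Under (H), $\mathcal L=\partial_\omega+\partial_xG$, where $G$ is $\partial_xa\partial_x$ plus multiplication by a real function. Thus $\mathcal L^*=-\partial_\omega-G\partial_x$ and $\mathcal L\partial_x=-\partial_x\mathcal L^*$.

Let $\chi=(V^{-1})^*e^{ijx}$, a nonzero element of $H^4$. The range of $V^{-1}(\mathcal L-\mu_j\rho)=(\Delta-\mu_j)W^{-1}$ is orthogonal to $e^{ijx}$, so $\mathcal L^*\chi=\bar\mu_j\rho\chi$. Since $\rho_x=0$, the function $\psi=\chi_x$ satisfies (19). We are done unless $\chi_x=0$. In that case $-\partial_\omega\chi=\bar\mu_j\rho\chi$. Pairing with $\chi$ and taking real parts gives $\operatorname{Re}\mu_j\int\rho|\chi|^2=0$, so again $\operatorname{Re}\mu_j=0$.

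*Stability.* All Sobolev norms of $y$ are now constant in time. The bounds on $W(\varphi)^{\pm1}$ give the first inequality in (2), and also $\|y\|_{H^{s+1}}\lesssim\|h(0)\|_{H^{s+1}}$. By (18),
$$\big|\|h(t)\|_{H^s}-\|y\|_{H^s}\big|\lesssim\varepsilon^{1/2}\|y\|_{H^{s+1}}\qquad\text{for all }t.$$
Using this at times $t$ and $0$ gives the second inequality. ∎

**Proof of Theorem A.** Take $s_1=10\sigma+\lceil s_*\rceil$ and $q=9s_1$. Section 4.4 gives $\mathcal C_\varepsilon$, the solution $u$ and (16). For $s\le s_*$ we have $p+\sigma\le s_1$. So (17) follows from (7) and the definition of a state. Apply Lemma 8. ∎

## 6. Proof of Theorem B

Take $s_1=10\sigma$, $S=90\sigma$ and $\bar\sigma=93\sigma$. Then $\|u\|_S\le C$ with $C=C(\nu)$. Replacing $u$ by $u/C$ and $f(\cdot,z)$ by $f(\cdot,Cz)/C$ changes neither $\mathcal L$ nor the hypotheses on $f$. So we may assume $\|u\|_S\le1$.

Run the iteration of Section 4.4 from $(u,I,0)$ on $O$, keeping $u$ fixed. That is, omit Lemma 7, put $e=|E|_0^-$, and keep only the last two conditions of (15). The same inequalities close the induction. The function $u$ enters only through the bound
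$$|m_3-1|_O+|m_1|_O+|R|_{S-\sigma}^-\lesssim\varepsilon. \tag{20}$$
We obtain a closed set $\mathcal C(u)$ with $|O\setminus\mathcal C(u)|\lesssim\varepsilon^{1/(5s_1)}$, and on it a state satisfying (16).

It remains to prove (17) without shrinking $\varepsilon$ or $\mathcal C(u)$. Fix $\lambda\in\mathcal C(u)$ and take all norms at this single parameter. Suppose that $s\le q-\bar\sigma$ and $u\in H^{s+\bar\sigma}$, and put $p=\lceil s\rceil+5$. By (7) and Lemma 1(d),
$$\|\mathbf n(u)\|_{S+p}+|R|_{S+p}^-\le K_0\varepsilon,$$
where $K_0\ge1$ depends only on $f,\bar\omega,s$ and $\|u\|_{H^{s+\bar\sigma}}$.

Insert into the sums defining $|\cdot|^\pm_t$ the extra weight
$$\vartheta(k)=(1+|k|/K_0)^p,\qquad k=(l,n).$$
We have $\vartheta(0)=1$ and $\vartheta(k+k')\le\vartheta(k)\vartheta(k')$. So (3), Lemma 1(a) and Lemma 1(c) hold in the weighted norms with unchanged constants.

By convexity, $\vartheta(k)\le1+K_0^{-1}\langle k\rangle^p$. So (20) holds in the weighted norm, with its constant increased by at most $1$.

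Apart from the divisor bounds, which already hold at $\lambda$, Lemma 6 and the induction use nothing else. They therefore apply to the same iterates in the weighted norms, for $\varepsilon$ below a threshold independent of $K_0$ and $p$. Thus the weighted norm of $U-I$ is at most $2\varepsilon^{1/2}$. Since $\vartheta(k)\ge K_0^{-p}\langle k\rangle^p$,
$$|U-I|_p^+\le2K_0^p\varepsilon^{1/2}.$$
This gives (17), and Lemma 8 completes the proof. ∎
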